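\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{First-order error estimates for Darcy's law\\ with memory in Lipschitz domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the unsteady Stokes equations in a bounded, periodically perforated domain, for which the known homogenization errors are of order $\sqrt\e$. We prove that the pressure converges at the optimal rate $\e$, and that the velocity error at distance $r$ from the wall is $O(\e/\sqrt{r+\e})$. This holds in every dimension, for Lipschitz domains and Lipschitz obstacles, and for forces in $L^2(0,T;H^1)$, with no assumption on the effective pressure. The estimates are new for steady flow as well. They are uniform in $T$ if the domain is $C^1$ or the permeability is isotropic. A counterexample shows that uniformity in $T$ fails for general Lipschitz domains.
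\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $Y=[-\frac12,\frac12)^d$. For $r\ge0$ put
\[
\delta(x)=\dist(x,\R^d\setminus\Omega),\qquad \Sigma_r=\{\delta>r\},\qquad O_r=\Omega\setminus\Sigma_r .
\]
The fluid occupies a connected open set $\Omega_\e\subset\Omega$. We assume the following for all small $\e$.
\begin{itemize}
\item[(G1)] There are $\kappa>0$ and a connected, $\Z^d$-periodic open set $\omega\subsetneq\R^d$ with Lipschitz boundary such that $\Omega_\e\cap\Sigma_{\kappa\e}=\e\omega\cap\Sigma_{\kappa\e}$.
\item[(G2)] For each $L$ there is $M$ such that $\Omega_\e\cap O_{L\e}$ is covered almost everywhere, with overlap at most $M$, by open sets $U\subset\Omega_\e$ with the following properties: $\operatorname{diam}U\le M\e$; $|U\cap\Sigma_{L\e}|\ge\e^d/M$; and each $h\in L^2(U)$ of zero mean equals $\dv\varphi$ for some $\varphi\in H_0^1(U)^d$ with $\|\nabla\varphi\|_{L^2}\le M\|h\|_{L^2}$.
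\end{itemize}
Condition (G2) excludes bottlenecks at the wall. It holds for the usual perforations (Remark \ref{rem:geo}). The flow is governed by
\begin{equation}\label{stokes}
\partial_tu_\e-\e^2\Delta u_\e+\nabla p_\e=f,\quad \dv u_\e=0\ \text{ in }\Omega_\e\times(0,T),\qquad u_\e|_{\partial\Omega_\e}=0,\quad u_\e|_{t=0}=0 .
\end{equation}
Let $\mathcal A$ and $\mathbb P$ be the periodic no-slip Stokes operator and the Helmholtz projection in $\omega$. Let $W(y,t)$ be the matrix with columns $e^{-t\mathcal A}\mathbb Pe_j$, and put $A(t)=\int_YW(y,t)\,dy$. Velocities are always extended by zero. We write $*$ for convolution in time over $(0,t)$, and $b^\e=b(\cdot/\e)$ for periodic $b$. The limit of \eqref{stokes} is Darcy's law with memory \cite{Lions,Allaire,Mikelic,Sandrakov}:
\begin{equation}\label{darcy}
F=f-\nabla p_0,\qquad \dv(A*F)=0\ \text{ in }\Omega,\qquad n\cdot(A*F)=0\ \text{ on }\partial\Omega .
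\end{equation}
We measure the velocity error by
\[
E_\e[H]=|u_\e-W^\e*H|+|\partial_t(u_\e-W^\e*H)|+|\e\nabla u_\e-(\nabla W)^\e*H| ,
\]
where $H$ is $F$ or its spatial mollification $S_\e F$ at scale $\e$.

L.~Wang, Q.~Xu and Z.~Zhang \cite[Theorem 1.2]{WXZ} bound the space-time $L^2$ norms of $E_\e[F]$ and of $p_\e-p_0$ by
$C(T)\sqrt\e\,\|f\|_{L^2(0,T;C^{1,1/2})}$, for $d=2,3$ and $C^2$ boundaries. The rate $\sqrt\e$ is the size of the boundary layer. Our main result shows that the layer imposes this rate neither on the pressure nor on the velocity away from the wall.

\begin{theorem}[error estimates]\label{thm:main}
Let $d\ge2$ and assume {\rm(G1), (G2)}. There are $C,\e_0>0$ and $\gamma\ge0$, depending only on the geometry, such that for all $T>0$, $f\in L^2(0,T;H^1(\Omega)^d)$, $\e\le\e_0$ and $r\ge0$,
\begin{align}
\|p_\e-p_0\|_{L^2(0,T;L^2(\Omega_\e)/\R)}&\le Ce^{\gamma T}\,\e\,\|f\|_{L^2(0,T;H^1(\Omega))},\label{main:p}\\
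\|E_\e[S_\e F]\|_{L^2(\Sigma_r\times(0,T))}&\le Ce^{\gamma T}\frac{\e}{\sqrt{r+\e}}\,\|f\|_{L^2(0,T;H^1(\Omega))}.\label{main:u}
\end{align}
Moreover:
\begin{itemize}
\item[\rm(a)] One can take $\gamma=0$ and $T=\infty$ if $\partial\Omega$ is $C^1$. The same holds for Lipschitz $\Omega$ if all $A(t)$ are multiples of one matrix, for instance if $\omega$ has the symmetries of the cube.
\item[\rm(b)] If $\partial\omega$ is $C^{1,1}$, then \eqref{main:u} also holds for $E_\e[F]$.
\item[\rm(c)] For $r=0$, \eqref{main:u} holds with $H^s(\Omega)$ in place of $H^1(\Omega)$ for every $s>\frac12$, with $C$ depending on $s$.
\end{itemize}
\end{theorem}

The proof also covers steady flow.

\begin{corollary}[steady flow]\label{cor:steady}
Assume {\rm(G1), (G2)}. Let $-\e^2\Delta u+\nabla p=f$ and $\dv u=0$ in $\Omega_\e$, with $u\in H_0^1(\Omega_\e)^d$. Let $w=\int_0^\infty W\,dt$, let $P$ be the Darcy pressure for the permeability $\int_Yw$, and put $H=S_\e(f-\nabla P)$. Then, for $\e\le\e_0$ and $r\ge0$,
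\begin{gather*}
\|p-P\|_{L^2(\Omega_\e)/\R}\le C\e\|f\|_{H^1(\Omega)},\\
\|u-w^\e H\|_{L^2(\Sigma_r)}+\|\e\nabla u-(\nabla w)^\e H\|_{L^2(\Sigma_r)}\le \frac{C\e}{\sqrt{r+\e}}\|f\|_{H^1(\Omega)} .
\end{gather*}
For $r=0$ the last norm may be replaced by that of $B^{1/2}_{2,1}(\Omega)$. If $\partial\omega$ is $C^{1,1}$, the displayed estimates also hold with $H=f-\nabla P$.
\end{corollary}

Two questions remain.
\begin{itemize}
\item[Q1.] Is the rate $\e$ in \eqref{main:p} optimal?
\item[Q2.] Can one take $\gamma=0$ for every Lipschitz domain?
\end{itemize}
The answers are yes and no. We call the obstacles \emph{isolated} if $\omega=\R^d\setminus(\overline{Y_s}+\Z^d)$, where $\overline{Y_s}$ lies in the interior of $Y$ and $Y_f=Y\cap\omega$ is connected.

\begin{theorem}[optimality]\label{thm:opt}
{\rm(i)} In the setting of Theorem \ref{thm:main}, let the obstacles be isolated. For every $f\in L^2(0,\infty;H^1(\Omega)^d)$ with $F\not\equiv0$,
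\[
\liminf_{\e\to0}\ \e^{-1}\|e^{-\gamma t}(p_\e-p_0)\|_{L^2(0,\infty;L^2(\Omega_\e)/\R)}>0 .
\]
{\rm(ii)} Let $d=2$ and $f(x,t)=(-x_2,x_1)$. There is an ellipse $Y_s$ such that, for every $\gamma\ge0$, there are a bounded Lipschitz domain $\Omega$ and $\kappa_0\ge2$ with the following property. If $\Omega_\e$ is obtained by removing the obstacles of the cells contained in $\Sigma_{\kappa_0\e}$, then for both $H=F$ and $H=S_\e F$,
\[
\limsup_{\e\to0}\ \sup_{T>0}\ e^{-\gamma T}\e^{-1/2}\|u_\e-W^\e*H\|_{L^2(\Omega_\e\times(0,T))}=\infty .
\]
\end{theorem}

The Sobolev exponents $1$ and $\frac12$ in Corollary \ref{cor:steady} cannot be lowered either (Remark \ref{rem:sob}). Part (ii) concerns the velocity; we do not decide whether $\gamma>0$ is ever needed in \eqref{main:p}.

\begin{remark}\label{rem:geo}
For $U$ in (G2) one may take the union of a chain of boundedly many uniformly Lipschitz (or John) subdomains of $\Omega_\e$ of size $\e$, which ends in $\Sigma_{L\e}$ and whose consecutive members overlap in measure at least $c\e^d$. Such chains are found by following the cells along a segment pointing into $\Omega$. This covers isolated obstacles at distance at least $c\e$ from the wall \cite{Shen}. It also covers perforations of whole cells at such a distance, with $Y\cap\omega$ Lipschitz and connected \cite{WXZ}, and the geometries of \cite[Assumption 2]{Lozinski}. In the estimates, (G2) is used only for the pressure inside the layer.
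\end{remark}

\subsection{Relation to other works}

For steady flow in a bounded domain, E.~Maru\v si\'c-Paloka and A.~Mikeli\'c \cite{MPM} obtained the rate $\e^{1/6}$ when $d=2$. The rate $\sqrt\e$ for velocity and pressure is now known in two settings.
\begin{itemize}
\item[1.] For smooth data and geometry it is due to Z.~Shen \cite{Shen}, G.~Jankowiak and A.~Lozinski \cite{JL}, and L.~Balazi, G.~Allaire and P.~Omnes \cite{BAO}. Shen notes that this rate is sharp because of the boundary values of the velocity, and asks for it under weaker assumptions on $f$.
\item[2.] A.~Lozinski \cite{Lozinski} recently proved it for Lipschitz geometry and $d=2,3$, assuming $f-\nabla P\in H^1(\Omega)$. As he points out, in a Lipschitz domain this does not follow from $f\in H^1$. He obtains the rate $\e$ under periodic boundary conditions, where there is no layer.
\end{itemize}
Corollary \ref{cor:steady} removes the hypothesis on $P$, and doubles the exponent for the pressure and the interior velocity. For unsteady flow, the closest result is that of \cite{WXZ}.

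Several tools are borrowed. The Laplace transform was applied to this model in \cite{Sandrakov}. The corrector $\phi$ below goes back to \cite{MPM}, and flux correctors are used in \cite{Shen,WXZ,Lozinski}. Regularizing $F$ at scale $\e$ for rough obstacles is also done in \cite{Lozinski}. Lemma \ref{lem:div} is a local relative of Tartar's restriction operator and of the inf-sup lemma in \cite{Lozinski}.

Doubling a rate by duality is familiar from elliptic homogenization \cite{Griso,Suslina}. In Lipschitz domains, the elliptic estimates of \cite{KLS,Xu} lose a logarithm or require an $H^2$ effective solution. We avoid both through dyadic norms of Agmon--H\"ormander type and a cancellation, Lemma \ref{lem:bil}. The latter resembles the vanishing of the first-order effective term for symmetric scalar equations \cite{MV}.

G.~Verchota and A.~Vogel \cite{VV} showed that $L^2$ boundary estimates can fail for nonsymmetric elliptic systems in planar Lipschitz domains. Theorem \ref{thm:opt}(ii) needs such a failure for a nearly real matrix that arises as a permeability, and we construct it directly.

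\subsection{Structure of the paper}

Section \ref{sec:sketch} explains the method and states two propositions that imply Theorem \ref{thm:main}. Sections \ref{sec:corr} and \ref{sec:bl} construct the correctors, and Section \ref{sec:proof} proves the error estimates. Section \ref{sec:opt} proves Theorem \ref{thm:opt}. The Appendix treats the effective problem.

\subsection{Notations}

\begin{enumerate}
\item We write $\|h\|_E=\|h\|_{L^2(E)}$ and $\|h\|=\|h\|_\Omega$. Functions may be complex, dot products are bilinear, and repeated indices are summed. The curl is the antisymmetric part of the gradient. Constants in $\lesssim$ do not depend on $\e$, on the data, or on the Laplace variable $\lambda$.

\item Spatial convolution is denoted by $\star$, and $k_\e=\e^{-d}k(\cdot/\e)$ for a kernel $k$. We fix a radial $\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$ and set $S_\e F=\zeta_\e\star(1_\Omega F)$.

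\item Let $h^\sharp(x)=\sup_{|x'-x|\le\sqrt d\e}|h(x')|$. Summing over cells gives, for periodic $b$ and measurable $E$,
\begin{equation}\label{prod}
\int_E|b^\e||h|\le\|b\|_{L^1(Y)}\int_{E+B_{\sqrt d\e}}h^\sharp,\qquad
\|b^\e h\|_E\le\|b\|_Y\|h^\sharp\|_{E+B_{\sqrt d\e}} .
\end{equation}

\item Let $\rho_n=2^n\e$, $R_0=O_\e$, and $R_n=\{\rho_{n-1}<\delta\le\rho_n\}$ for $n\ge1$. Define
\[
\|h\|_\X=\sum_n\rho_n^{1/2}\|h\|_{R_n},\qquad \|h\|_\Y=\sup_n\rho_n^{1/2}\|h\|_{R_n},\qquad \|h\|_{\X'}=\sup_n\rho_n^{-1/2}\|h\|_{R_n}.
\]
Then
\begin{equation}\label{norms}
\int_\Omega|h_1h_2|\le\|h_1\|_\X\|h_2\|_{\X'},\qquad
\e\|h\|_{\X'}\le\|h\|_\Y\le\|h\|_\X,\qquad
\|h\|_{\Sigma_r}\lesssim\frac{\|h\|_\Y}{\sqrt{r+\e}} .
\end{equation}
If $\|h_1\|_E\lesssim\|1_\Omega h_2\|_{E+B_{C\e}}$ for all $E$, then each of the three norms of $h_1$ is bounded by a constant times the same norm of $h_2$. We use this without comment.
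\end{enumerate}

\section{Sketch of the proof}\label{sec:sketch}

\subsection{On the error term (main ideas)}

The pressure error is tested against a function $g$, which is the divergence of an approximate solution of a dual problem. This produces two terms. One is a product of two energy errors, each of order $\sqrt\e$. The other is an explicit bilinear expression in the two effective solutions. In a Lipschitz domain these are not in $H^2$, and estimating the expression by absolute values would cost a logarithm. Its critical part, however, vanishes for compactly supported curl-free fields, and this gives the order $\e$. Caccioppoli's inequality then passes the gain from the pressure to the interior velocity.

All of this is done after a Laplace transform in time, so no regularity of $W$ near $t=0$ is needed.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

For $\re\lambda\ge0$ put $\alpha=\lambda/(1+\lambda)$, $\beta=1/(1+\lambda)$ and $\mu=|\beta|^{1/2}$. Define
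\[
a(u,\varphi)=\int\alpha\,u\cdot\varphi+\beta\e^2\nabla u:\nabla\varphi,\qquad [\varphi]=|\varphi|+\mu\e|\nabla\varphi| .
\]
We have $\alpha+\beta=1$ and $|\alpha|,|\beta|\le1$, and the numbers $\alpha$, $\beta$, $\alpha\bar\beta$ have nonnegative real parts. Every ball of radius $C\e$ meets the complement of $\Omega_\e$ in measure $\gtrsim\e^d$, so $\|\varphi\|\lesssim\e\|\nabla\varphi\|$ on $H^1_0(\Omega_\e)$. Therefore
\begin{equation}\label{coer}
|a(u,\varphi)|\le\int[u][\varphi],\qquad \|[\varphi]\|^2\lesssim|a(\varphi,\bar\varphi)|\qquad\text{for }u,\varphi\in H_0^1(\Omega_\e)^d .
\end{equation}
The resolvent problem is to find a solenoidal $u\in H_0^1(\Omega_\e)^d$ and $p\in L^2(\Omega_\e)$ with
\begin{equation}\label{res}
a(u,\varphi)-\int p\dv\varphi=\int f\cdot\varphi\qquad\text{for all }\varphi\in H_0^1(\Omega_\e)^d .
\end{equation}
Its periodic cell problem and its permeability are
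\begin{equation}\label{cell}
\alpha w_j-\beta\Delta w_j+\nabla\pi_j=e_j,\quad\dv w_j=0\ \text{ in }\omega,\qquad w_j|_{\partial\omega}=0,\qquad K_{ij}=\int_Yw_j^i .
\end{equation}
Here $\pi_j$ has zero mean and is extended by zero. For $g\in L^2(\Omega)$ of zero mean, the effective problem is to find $P\in H^1(\Omega)$ with
\begin{equation}\label{eff}
F=f-\nabla P,\qquad \int_\Omega KF\cdot\nabla\varphi=-\int_\Omega g\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Let $\mathcal M$ be the set of complex symmetric matrices with positive definite real part. We say that $K\in\mathcal M$ satisfies the \emph{layer estimate} with constant $\Lambda$ if
\begin{equation}\label{layer}
\sup_{r>0}r^{-1/2}\|F\|_{O_r}\le\Lambda\big(\|f\|^{1/2}\|f\|_{H^1}^{1/2}+\sqrt s\,\|g\|\big)
\end{equation}
holds in \eqref{eff} whenever $f\in H^1(\Omega)^d$, $s>0$, and $g$ vanishes outside $O_s$.

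\begin{proposition}[layer estimate]\label{prop:layer}
Every real $K_0\in\mathcal M$ has a neighbourhood in $\mathcal M$ on which \eqref{layer} holds with a single constant. If $\partial\Omega$ is $C^1$, this is true for every $K_0\in\mathcal M$.
\end{proposition}

\begin{proposition}[resolvent errors]\label{prop:res}
Let $\re\lambda\ge0$ and let $K=K(\lambda)$ satisfy \eqref{layer}. Let $(u,p)$ solve \eqref{res} and let $(P,F)$ solve \eqref{eff} with $g=0$. Put
$\mathsf E[H]=|u-w^\e H|+|\beta|\,|\e\nabla u-(\nabla w)^\e H|$. Then, for $\e\le\e_0$ and $r\ge0$,
\begin{align}
\inf_c\|p-P-c\|_{\Omega_\e}&\lesssim\e\|f\|_{H^1},\label{r:p}\\
\|\mathsf E[S_\e F]\|_{\Sigma_r}&\lesssim\e(r+\e)^{-1/2}\|f\|_{H^1},\label{r:u}\\
\|\mathsf E[S_\e F]\|&\lesssim\sqrt\e\,\|f\|^{1/2}\|f\|_{H^1}^{1/2}.\label{r:b}
\end{align}
If $\partial\omega$ is $C^{1,1}$, then \eqref{r:u} also holds for $\mathsf E[F]$. The constants depend only on $\Lambda$ and the geometry.
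\end{proposition}

\section{Correctors}\label{sec:corr}

Fix a bounded connected set $\mathcal D$, a finite union of Lipschitz domains, with $\omega\cap(-2,2)^d\subset\mathcal D\subset\omega$. By Bogovskii's theorem \cite[Theorem III.3.1]{Galdi}, the divergence has a bounded right inverse from mean-zero $L^2(\mathcal D)$ to $H_0^1(\mathcal D)^d$. Periodization gives such an inverse on $\omega/\Z^d$. Put $m=1_\omega/|Y\cap\omega|$, and let $a_Y$ be the form $a$ on $Y$ with $\e=1$.

\begin{proposition}[correctors and flux correctors]\label{prop:corr}
Uniformly in $\re\lambda\ge0$,
\begin{equation}\label{cellbd}
\|w\|_Y+\mu\|\nabla w\|_Y+\|\pi\|_Y\lesssim1,\qquad K_{ij}=a_Y(w_i,w_j),\qquad \re K\ge cI .
\end{equation}
There are periodic vector fields $\phi_{ij}$, $\theta$ and periodic matrices $\Psi_{ij}$ with
\[
\|\phi\|_{H^1(Y)}+\|\theta\|_{L^\infty}+\|\Psi\|_Y\lesssim1,\qquad \phi_{ij}=0\text{ outside }\omega,\qquad\int_Y\phi_{ij}=0,
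\]
such that, for $G\in C_c^\infty(\R^d)^d$, the field $Z=w_j^\e G_j+\e\phi_{ij}^\e\partial_iG_j$ satisfies
\begin{align}
\dv Z&=m^\e\dv(KG)+\e\phi_{ij}^\e\cdot\nabla\partial_iG_j\label{div1}\\
&=\dv\big(KG+\e\theta^\e\dv(KG)-\e^2\Psi_{ij}^\e\nabla\partial_iG_j\big).\label{div2}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The analogue of \eqref{coer} for $a_Y$ bounds $w$ and $\mu\nabla w$. The inverse of the divergence then bounds $\pi$. Testing the equation for $w_i$ with $w_j$ gives $K_{ij}=a_Y(w_i,w_j)$, so $K$ is symmetric.

There are real periodic solenoidal fields $b_k\in H^1$, vanishing outside $\omega$, with $\int_Yb_k=e_k$. Indeed, a constant vector orthogonal to all such fields is the gradient of a periodic function in $\omega$. Since $\omega$ is connected, that function is affine, and the vector is zero.

Let $\bc\in\mathbb C^d$. Testing the equation for $w\bc$ with $\bar c_kb_k$ and with $\overline{w\bc}$ gives
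\[
|\bc|^2\lesssim\|w\bc\|_Y^2+\mu^2\|\nabla w\bc\|_Y^2\lesssim|a_Y(w\bc,\overline{w\bc})|=|\bc\cdot\overline{K\bc}| .
\]
Hence $|K\bc|\gtrsim|\bc|$. Since $\re\alpha+\re\beta=1$, Poincar\'e's inequality yields
\[
\re(K\bc\cdot\bar\bc)=\re\alpha\,\|w\bc\|_Y^2+\re\beta\,\|\nabla w\bc\|_Y^2\gtrsim\|w\bc\|_Y^2\ge|K\bc|^2\gtrsim|\bc|^2 .
\]

\textbf{Step 2.} Solve $\dv\phi_{ij}=mK_{ij}-w_j^i$ in $\omega/\Z^d$ with zero boundary values. Subtract a combination of the $b_k$ to make the mean zero. This gives \eqref{div1}.

A periodic solenoidal field $X\in L^2$ of zero mean has the skew potential $\Phi^{kl}=\Delta^{-1}(\partial_lX^k-\partial_kX^l)$. It has zero mean, $\partial_l\Phi^{kl}=X^k$, and $\|\Phi\|_{H^1(Y)}\lesssim\|X\|_Y$. By skew symmetry,
\begin{equation}\label{skew}
\dv(X^\e\eta)=-\dv(\e\Phi^\e\nabla\eta)\qquad\text{for smooth }\eta .
\end{equation}
Let $\Phi_j$ be the potential of $w_j-Ke_j$. Then
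\[
\dv Z=\dv\big(KG+\e(\phi_{ij}-\Phi_je_i)^\e\partial_iG_j\big),\qquad \dv(\phi_{ij}-\Phi_je_i)=(m-1)K_{ij}.
\]
Put $\theta=\nabla\Delta^{-1}(m-1)$, which is bounded. The field $\phi_{ij}-\Phi_je_i-K_{ij}\theta$ is solenoidal with zero mean. Let $\Psi_{ij}$ be its potential. A second use of \eqref{skew} gives \eqref{div2}.
\end{proof}

\section{Boundary-layer corrector}\label{sec:bl}

In this section $K=K(\lambda)$ satisfies \eqref{layer}. With $\ell$ and $c_0$ from Lemmas \ref{lem:div} and \ref{lem:cut} below, put $L=\kappa+\ell+\sqrt d$ and $L'=L/c_0$.

We call $(f,g)$ \emph{admissible} if $f\in H^1(\Omega)^d$ and $g\in L^2(\Omega)$ has zero mean and vanishes outside $\Omega_\e\cap\Sigma_{L'\e}\cap O_s$ for some $s\ge\e$. Fix $\psi\in C_c^\infty(\Sigma_{L\e})$ with $\psi=1$ on $\Sigma_{2L\e}$ and $|\nabla^k\psi|\lesssim\e^{-k}$. For admissible data, let $F$ solve \eqref{eff} and set
\[
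N=\|f\|_{H^1}+\sqrt s\,\|g\|,\qquad G=\psi S_\e F,\qquad Z=w_j^\e G_j+\e\phi_{ij}^\e\partial_iG_j\in H_0^1(\Omega_\e)^d .
\]

\begin{proposition}[approximate solution]\label{prop:app}
There is $\xi\in H_0^1(\Omega_\e)^d$ such that $\tilde u=Z+\xi$ satisfies
\begin{equation}\label{app1}
\dv\tilde u=g,\qquad\|[\xi]\|_\X\lesssim\e N,\qquad\|[Z]\|_{\X'}+\|[\tilde u]\|_{\X'}\lesssim N .
\end{equation}
Moreover, the function
$\E=\e(|w|+\mu|\nabla w|+|\pi|)^\e|\nabla G|+|F-G|+[\tilde u-w^\e G]$
satisfies $\|\E\|_\Y\lesssim\e N$, and for all $\varphi\in H_0^1(\Omega_\e)^d$,
\begin{equation}\label{app2}
\Big|a(\tilde u,\varphi)-\int\e(\pi^\e\cdot G)\dv\varphi-\int F\cdot\varphi\Big|\lesssim\int\E\,[\varphi].
\end{equation}
\end{proposition}

\subsection{Three auxiliary lemmas}

\begin{lemma}[local inverse of the divergence]\label{lem:div}
There is $\ell=\ell(\omega)$ with the following property. Let $V\in L^2(\R^d)^d$ have compact support, and let $h=\dv V\in L^2(\R^d)$ vanish outside $\e\omega$. Then there is $\xi\in H_0^1(\e\omega)^d$ with $\dv\xi=h$ and
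\[
\|\xi\|_E+\e\|\nabla\xi\|_E\lesssim\big\||V|+\e|h|\big\|_{E+B_{\ell\e}}\qquad\text{for all measurable }E .
\]
\end{lemma}

\begin{proof}
By scaling we take $\e=1$. Let $\chi_z=\chi(\cdot-z)$, $z\in\Z^d$, be a partition of unity with $\chi\in C_c^\infty((-1,1)^d)$. Let $\vartheta\in C_c^\infty(\omega\cap(-1,1)^d)$ have integral one, and put $\vartheta_z=\vartheta(\cdot-z)$. Then
\[
c_z:=\int\chi_zh=\sum_{z'}c_{zz'},\qquad c_{zz'}=\int V\cdot(\chi_z\nabla\chi_{z'}-\chi_{z'}\nabla\chi_z)=-c_{z'z},
\]
and $c_{zz'}=0$ unless $|z-z'|_\infty\le1$. Consequently $h=\sum_zh_z$, where
\[
h_z=\chi_zh-c_z\vartheta_z+\frac12\sum_{z'}c_{zz'}(\vartheta_z-\vartheta_{z'}).
\]
Each $h_z$ has zero mean, vanishes outside $z+\mathcal D$, and has $L^2$ norm $\lesssim\||V|+|h|\|_{z+(-1,1)^d}$. Solve $\dv\xi_z=h_z$ in $H_0^1(z+\mathcal D)^d$ and sum over $z$.
\end{proof}

\begin{lemma}[cut-off preserving the divergence]\label{lem:cut}
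There is $c_0=c_0(\Omega)\in(0,1)$ such that the following holds for small $t>0$. If $F$ solves \eqref{eff} and $g=0$ in $O_t$, then there is $J\in L^2(\R^d)^d$ with
\[
\dv J=g\text{ in }\R^d,\quad J=KF\text{ in }\Sigma_t,\quad J=0\text{ outside }\Sigma_{c_0t},\quad\|J\|_{O_t}\lesssim\|F\|_{O_t}.
\]
\end{lemma}

\begin{proof}
A smooth vector field transversal to $\partial\Omega$ gives bi-Lipschitz collar coordinates $(\bar x,\varsigma)\in\partial\Omega\times[0,\varsigma_0]$, with $\varsigma$ comparable to $\delta$. Choose $c$ so that $\{0<\varsigma\le ct\}\subset O_t$. Let $\Xi$ replace $\varsigma$ by $(\varsigma+ct)/2$ on this set and be the identity elsewhere. Then $\Xi$ is bi-Lipschitz uniformly in $t$, and it maps $\Omega$ into $\Sigma_{c_0t}$ for a suitable $c_0$.

Let $J$ be the Piola transform $(|\det\nabla\Xi|^{-1}\nabla\Xi\,KF)\circ\Xi^{-1}$ on $\Xi(\Omega)$, and zero elsewhere. For smooth $\varphi$,
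\[
\int J\cdot\nabla\varphi=\int_\Omega KF\cdot\nabla(\varphi\circ\Xi)=-\int g\varphi .
\]
The other properties follow from the change of variables.
\end{proof}

\begin{lemma}[estimates for $G$]\label{lem:G}
We have $\|\e^k(\nabla^kG)^\sharp\|_{\X'}\lesssim N$ for $k=0,1,2$, and
\[
\|(\nabla G)^\sharp\|_\Y+\|\mathcal R\|_\X\lesssim N,\qquad\text{where}\quad
\mathcal R=\e^{-1}|F-G|+\e(\nabla^2G)^\sharp+|\curl G|+|\dv(KG)| .
\]
\end{lemma}

\begin{proof}
Put $D=|\nabla f|+|g|$. Then $\|D\|_\X\lesssim N$, and $\|F\|_{\X'}\lesssim N$ by \eqref{layer}. Since
\begin{equation}\label{triv}
\e^k\|(\nabla^kG)^\sharp\|_E\lesssim\|1_\Omega F\|_{E+B_{C\e}},
\end{equation}
the first claim follows. Let $R_n^+$ be the union of $R_n$ and the adjacent shells. As $\sum_n\e/\rho_n\le2$, it suffices to prove
\begin{equation}\label{shell}
\|(\nabla G)^\sharp\|_{R_n}\lesssim\rho_n^{-1/2}\|F\|_{\X'}+\|D\|_{R_n^+},\qquad
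\|\mathcal R\|_{R_n}\lesssim\e\rho_n^{-3/2}\|F\|_{\X'}+\|D\|_{R_n^+}.
\end{equation}
For $\rho_n\le100L\e$ this follows from \eqref{triv}. Otherwise $G=S_\e F$ on $R_n^+$, and we use interior estimates.

The system $(\curl,\dv K)$ is uniformly elliptic. A cut-off and Plancherel's theorem give, for any field $H$ and concentric balls,
\begin{equation}\label{cacc}
\|\nabla H\|_{B_\rho}\lesssim\rho^{-1}\|H\|_{B_{2\rho}}+\|\curl H\|_{B_{2\rho}}+\|\dv(KH)\|_{B_{2\rho}} .
\end{equation}
Recall that $\curl F=\curl f$ and $\dv(KF)=g$. Let $k\in W^{1,1}(\R^d)$ vanish outside $B_1$, let $\rho\ge\e$, and let $B_{5\rho}\subset\Omega$. Applying \eqref{cacc} to $k_\e\star F$ and then to its derivatives gives
\begin{equation}\label{cacc2}
\begin{aligned}
\|\nabla(k_\e\star F)\|_{B_\rho}&\lesssim\rho^{-1}\|F\|_{B_{5\rho}}+\|D\|_{B_{5\rho}},\\
\e\|\nabla^2(k_\e\star F)\|_{B_\rho}&\lesssim\e\rho^{-2}\|F\|_{B_{5\rho}}+\|D\|_{B_{5\rho}} .
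\end{aligned}
\end{equation}
Cover $R_n$ with bounded overlap by balls of radius $\rho_n/100$, and use \eqref{cacc2} on their doubles. Taking for $k$ the derivatives of $\zeta$ of order at most $d$, and using Sobolev's embedding at scale $\e$, we obtain the bounds for $(\nabla G)^\sharp$ and $(\nabla^2G)^\sharp$.

Next take $k=\Gamma_0-\Gamma_0\star\zeta$, where $\Gamma_0$ is the fundamental solution of $\Delta$. It vanishes outside $B_1$ by the mean value property, and $F-S_\e F=\e^2\Delta(k_\e\star F)$. This gives the bound for $F-G$. Finally, $\curl G=\zeta_\e\star\curl f$ and $\dv(KG)=\zeta_\e\star g$ on $R_n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:app}}

Take $J$ from Lemma \ref{lem:cut} with $t=L'\e$, and put
\[
V=J-KG-\e\theta^\e\dv(KG)+\e^2\Psi_{ij}^\e\nabla\partial_iG_j .
\]
This field vanishes outside $\Sigma_{L\e}$. By \eqref{div2}, $h:=\dv V=g-\dv Z$, which vanishes outside $\e\omega$. We have $\|J-KF\|_\X\lesssim\sqrt\e\|F\|_{O_{L'\e}}\lesssim\e N$. Hence \eqref{div1}, \eqref{prod} and Lemma \ref{lem:G} give
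\[
\|V\|_\X+\e\|h\|_\X\lesssim\e N .
\]
Lemma \ref{lem:div} provides $\xi$ with $\dv\xi=h$ and $\|[\xi]\|_\X\lesssim\e N$. Its support lies in $\Sigma_{\kappa\e}$, so $\xi\in H_0^1(\Omega_\e)^d$. Also,
\[
[Z-w^\e G]\lesssim\e(|\phi|+|\nabla\phi|)^\e|\nabla G|+\e^2|\phi^\e||\nabla^2G| .
\]
The rest of \eqref{app1} and the bound on $\E$ now follow from Proposition \ref{prop:corr}, Lemma \ref{lem:G}, \eqref{prod} and \eqref{norms}.

Testing the rescaled equation \eqref{cell} with $G_j\varphi\in H_0^1(\e\omega)^d$ gives
\begin{multline*}
a(w^\e G,\varphi)-\int\e(\pi^\e\cdot G)\dv\varphi-\int G\cdot\varphi\\
=\e\int\partial_iG_j\,\big(\pi_j^\e\varphi_i+\beta\e\,w_j^\e\cdot\partial_i\varphi-\beta(\partial_iw_j)^\e\cdot\varphi\big).
\end{multline*}
Since $|\beta|\le\mu$, this implies \eqref{app2}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In Subsections \ref{sub:bil}--\ref{sub:u} we prove Proposition \ref{prop:res}, keeping the notation of Section \ref{sec:bl}.

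\subsection{A bilinear estimate}\label{sub:bil}

\begin{lemma}[cancellation]\label{lem:bil}
Let $(f,g)$ and $(f^*,g^*)$ be admissible, and mark the objects of the second pair by a star. Then
\[
\Big|a(\tilde u,\tilde u^*)-\int F\cdot\tilde u^*\Big|\lesssim\e NN^* .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} By the first inequality in \eqref{norms}, \eqref{app1} and Lemma \ref{lem:G}, each of
\[
a(\xi,\tilde u^*),\qquad a(Z,\xi^*),\qquad\int(F-G)\cdot\tilde u^*,\qquad\int G\cdot\xi^*
\]
is $O(\e NN^*)$. It remains to estimate $a(Z,Z^*)-\int G\cdot Z^*$.

\textbf{Step 2.} Let $b$ be periodic, let $0\le k,l\le2$, and let $k+l\ge2$. Then
\begin{equation}\label{two}
\e^{k+l}\int|b^\e||\nabla^kG||\nabla^lG^*|\lesssim\e\|b\|_{L^1(Y)}NN^* .
\end{equation}
To see this, apply \eqref{prod}. If $k=2$, use $\|\e^2(\nabla^2G)^\sharp\|_\X\lesssim\e N$ and the $\X'$ bound for the other factor; the case $l=2$ is symmetric. If $k=l=1$, use $\|(\nabla G)^\sharp\|\lesssim\e^{-1/2}N$ and the same bound for $G^*$.

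Write $b-\int_Yb=\Delta b_1$ with $b_1$ periodic and $\|b_1\|_{W^{1,1}(Y)}\lesssim\|b\|_{L^1(Y)}$. Consider the integrals
\[
\int b^\e G_jG_k^*,\qquad\e\int b^\e\partial_iG_j\,G_k^*,\qquad\e\int b^\e G_k\,\partial_iG_j^* .
\]
Integrate by parts twice in the first and once in the others. By \eqref{two}, replacing $b^\e$ by its mean changes each of them by $O(\e\|b\|_{L^1(Y)}NN^*)$.

\textbf{Step 3.} We can write
\[
(Z,\mu\e\nabla Z)=B_j^\e G_j+\e B_{ij}^\e\partial_iG_j+\e^2B_{lij}^\e\partial_l\partial_iG_j,\qquad B_j=(w_j,\mu\nabla w_j),
\]
with periodic coefficients bounded in $L^2(Y)$. The integrand of $a$ is the bounded symmetric pairing $\langle(x,M),(x',M')\rangle=\alpha\,x\cdot x'+\frac{\beta}{|\beta|}M:M'$ of such couples. By \eqref{cellbd}, $\int_Y\langle B_j,B_k\rangle=K_{jk}$. With $M_{ijk}=\int_Y\langle B_{ij},B_k\rangle=O(1)$, Step 2 gives
\[
a(Z,Z^*)=\int KG\cdot G^*+\e M_{ijk}\int\big(\partial_iG_j\,G_k^*+\partial_iG_j^*\,G_k\big)+O(\e NN^*).
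\]
Since $\int_Y\phi_{ij}=0$, it also gives $\int G\cdot Z^*=\int KG\cdot G^*+O(\e NN^*)$.

\textbf{Step 4.} Put $I_{ijk}=\int\partial_iG_j\,G_k^*=-\int G_j\,\partial_iG_k^*$. The integral multiplying $M_{ijk}$ equals $I_{ijk}-I_{ikj}$. By Lemma \ref{lem:G},
\[
|I_{ijk}-I_{jik}|\lesssim\|\curl G\|_\X\|G^*\|_{\X'}\lesssim NN^*,\qquad
|I_{ijk}-I_{kji}|\lesssim\|G\|_{\X'}\|\curl G^*\|_\X\lesssim NN^* .
\]
These two transpositions generate all permutations of the indices. Hence $|I_{ijk}-I_{ikj}|\lesssim NN^*$.
\end{proof}

\subsection{Error estimate on pressure}

From now on $g=0$ and $N=\|f\|_{H^1}$. Put
\[
v=u-\tilde u,\qquad q=p-P-\e\pi^\e\cdot G .
\]
Equation \eqref{res} can be written as
\begin{equation}\label{res2}
a(u,\varphi)-\int(p-P)\dv\varphi=\int F\cdot\varphi .
\end{equation}
Comparing with \eqref{app2}, we find that $\dv v=0$ and
\begin{equation}\label{erreq}
\Big|a(v,\varphi)-\int q\dv\varphi\Big|\lesssim\int\E\,[\varphi]\qquad\text{for all }\varphi\in H_0^1(\Omega_\e)^d .
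\end{equation}
The choice $\varphi=\bar v$ gives the energy estimate
\begin{equation}\label{energy}
\|[v]\|\lesssim\|\E\|\lesssim\sqrt\e\,N .
\end{equation}

Let $s\ge\e$ and $E_s=\Omega_\e\cap\Sigma_{L'\e}\cap O_s$. Take $f^*=0$ and any $g^*\in L^2(E_s)$ of zero mean. Testing \eqref{res2} with $\tilde u^*$ gives
\[
\int(p-P)g^*=\Big(a(\tilde u,\tilde u^*)-\int F\cdot\tilde u^*\Big)+a(\tilde u^*,v).
\]
Now $v$ is solenoidal and $F^*$ is a gradient. So \eqref{app2} for the starred data gives
\[
|a(\tilde u^*,v)|\lesssim\|\E^*\|\,\|[v]\|\lesssim\e NN^* .
\]
With Lemma \ref{lem:bil} we conclude that $|\int(p-P)g^*|\lesssim\e\sqrt s\,N\|g^*\|$. Also $\|\e\pi^\e\cdot G\|_{O_s}\lesssim\e\sqrt s\,N$. Therefore
\begin{equation}\label{qloc}
\inf_c\|q-c\|_{E_s}\lesssim\e\sqrt s\,N\qquad\text{for all }s\ge\e .
\end{equation}

It remains to reach the wall. Let $U$ be one of the sets in (G2) for the width $L'\e$. We have $\|[\varphi]\|\lesssim\e\|\nabla\varphi\|$ on $H_0^1(U)^d$. Inverting the divergence in $U$ and using \eqref{erreq}, we get
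\begin{equation}\label{osc}
\inf_c\|q-c\|_U\lesssim\e\,\|[v]+\E\|_U .
\end{equation}
Since $|U\cap\Sigma_{L'\e}|\gtrsim|U|$, it follows for every $c$ that
\[
\|q-c\|_U\lesssim\e\|[v]+\E\|_U+\|q-c\|_{U\cap\Sigma_{L'\e}} .
\]
Square and sum over $U$. Then \eqref{energy}, together with \eqref{qloc} for $s=\operatorname{diam}\Omega$, proves \eqref{r:p}.

\subsection{Error estimate on velocity}\label{sub:u}

\textbf{Step 1.} \emph{Proof of \eqref{r:u}.} We claim that
\begin{equation}\label{vint}
\|[v]\|_{\Sigma_r}\lesssim\e(r+\e)^{-1/2}N .
\end{equation}
For $r\le2L'\e$ this is \eqref{energy}. Otherwise take a cut-off $\eta$ with $\eta=1$ on $\Sigma_r$, $\eta=0$ outside $\Sigma_{r/2}$ and $|\nabla\eta|\lesssim1/r$. Test \eqref{erreq} with $\varphi=\eta^2\bar v$. Its divergence $2\eta\nabla\eta\cdot\bar v$ has zero mean and vanishes outside $E_r$. Moreover,
\[
\nabla v:\nabla(\eta^2\bar v)=\big(\nabla(\eta v)-v\otimes\nabla\eta\big):\big(\nabla(\eta\bar v)+\bar v\otimes\nabla\eta\big).
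\]
Put $X_1=\|[\eta v]\|$ and $X_2=(\e/r)\|v\|$. Then \eqref{coer} and \eqref{qloc} give
\[
X_1^2\lesssim X_1X_2+X_2^2+\e r^{-1/2}NX_1+\|\E\|_{\Sigma_{r/2}}(X_1+X_2).
\]
Both $X_2$ and $\|\E\|_{\Sigma_{r/2}}$ are $\lesssim\e r^{-1/2}N$, so \eqref{vint} follows. Finally, in $\Omega$,
\begin{equation}\label{compare}
\mathsf E[S_\e F]\lesssim[v]+\E+1_{O_{2L\e}}(|w|+\mu|\nabla w|)^\e|S_\e F| .
\end{equation}
By \eqref{prod}, the last term has $L^2$ norm $\lesssim\|F\|_{O_{C\e}}\lesssim\sqrt\e\|F\|_{\X'}$. This proves \eqref{r:u}.

\medskip\noindent
\textbf{Step 2.} \emph{Proof of \eqref{r:b}.} Let $N_0=\|f\|^{1/2}\|f\|_{H^1}^{1/2}$, so that $\|F\|_{\X'}\lesssim N_0$. Squaring and summing \eqref{shell} gives
\[
\e\|(\nabla G)^\sharp\|+\e\|\mathcal R\|\lesssim\sqrt\e\,N_0+\e\|\nabla f\| .
\]
The same $L^2$ bound passes in turn to $V$, $\e h$, $[\xi]$, $\E$ and $[v]$, and by \eqref{compare} to $\mathsf E[S_\e F]$. This proves \eqref{r:b} when $\e\|f\|_{H^1}\le\|f\|$. In the opposite case, the energy bounds for $u$ and $F$ give $\|\mathsf E[S_\e F]\|\lesssim\|f\|\le\sqrt\e\,N_0$.

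\medskip\noindent
\textbf{Step 3.} \emph{Removal of $S_\e$.} Let $\partial\omega$ be $C^{1,1}$. We first show that, for every $2\le t<\infty$,
\begin{equation}\label{Lt}
\|w\|_{L^t(Y)}+|\beta|\|\nabla w\|_{L^t(Y)}+\|\pi\|_{L^t(Y)}\lesssim1 .
\end{equation}
We use the following result of Farwig and Sohr \cite[Theorem 1.2]{FS}. In a bounded $C^{1,1}$ domain and for $\re\lambda\ge0$, the no-slip solution of $\lambda z-\Delta z+\nabla\varpi=h_1$, $\dv z=h_2$ satisfies
\[
\|\lambda z\|_{L^t}+\|\nabla^2z\|_{L^t}+\|\nabla\varpi\|_{L^t}\lesssim\|h_1\|_{L^t}+\|\nabla h_2\|_{L^t}+\|\lambda h_2\|_{(W^{1,t'})^*}.
\]
Apply it to $(z,\varpi)=(\beta\chi w_j,\chi\pi_j)$, where $\chi$ is a cut-off of small support, in a $C^{1,1}$ subdomain of $\omega$ containing $\omega\cap\operatorname{supp}\chi$. Here
\[
h_1=\chi e_j+\pi_j\nabla\chi-2\beta\,\partial_i\chi\,\partial_iw_j-\beta w_j\Delta\chi,\qquad h_2=\beta\nabla\chi\cdot w_j .
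\]
Suppose \eqref{Lt} holds for $t$. The estimate then bounds $\beta w$ in $W^{2,t}$ and $\pi$ in $W^{1,t}$ on $Y\cap\omega$. Let $t<t_1<\infty$ with $1/t-1/t_1<1/d$. Sobolev's embedding bounds $\beta w$ in $W^{1,t_1}$, $\pi$ in $L^{t_1}$, and $\lambda h_2=\alpha\nabla\chi\cdot w_j$ in $(W^{1,t_1'})^*$. The estimate with exponent $t_1$ now bounds $\alpha w$ in $L^{t_1}$. As $\alpha+\beta=1$, \eqref{Lt} holds for $t_1$. Iteration from $t=2$ proves \eqref{Lt}.

Put $b=|w|+|\beta||\nabla w|$ and take $t=4d$. On a ball $B$ of radius $\rho\le\e$, the inequalities of H\"older and Sobolev give
\begin{equation}\label{mult}
\|b^\e H\|_B\lesssim(\e/\rho)^{1/4}\big(\|H\|_B+\rho\|\nabla H\|_B\big).
\end{equation}
By \eqref{layer} and \eqref{cacc}, $\|\nabla F\|_{\Sigma_\rho}\lesssim\rho^{-1/2}N$ for all $\rho>0$. For $r\ge8\e$, \eqref{mult} with $\rho=\e$ therefore gives
\[
\|b^\e(F-S_\e F)\|_{\Sigma_r}\lesssim\e\|\nabla F\|_{\Sigma_{r/2}}\lesssim\e r^{-1/2}N .
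\]
For $\rho\le4\e$, \eqref{mult} on balls of radius $\rho/4$ gives $\|b^\e F\|_{\{\rho<\delta\le2\rho\}}\lesssim(\e/\rho)^{1/4}\sqrt\rho\,N$. Summing over dyadic $\rho$, we get $\|b^\e F\|_{O_{8\e}}\lesssim\sqrt\e N$. The same bound holds for $b^\e S_\e F$ by \eqref{prod}. Thus \eqref{r:u} holds for $\mathsf E[F]$, and Proposition \ref{prop:res} is proved.\qed

\subsection{Return to the time variable}

\textbf{Proof of Theorem \ref{thm:main}.}
Let $\nu_n\ge\nu_1>0$ be the eigenvalues of $\mathcal A$, with real orthonormal eigenfunctions $\varphi_n$. Then
\[
K(\lambda)=\sum_n\frac{1+\lambda}{\nu_n+\lambda}\int_Y\varphi_n\otimes\int_Y\varphi_n .
\]
By Bessel's inequality and dominated convergence, $K$ is continuous on $\{\re\lambda\ge0\}$ and tends to a real matrix $K(\infty)$ as $|\lambda|\to\infty$. By \eqref{cellbd}, its values together with $K(\infty)$ form a compact subset of $\mathcal M$.

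Proposition \ref{prop:layer}, applied at $K(\infty)$, gives $\gamma$ such that \eqref{layer} holds uniformly for $\re\lambda\ge\gamma$. If $\partial\Omega$ is $C^1$, compactness allows $\gamma=0$. If all $A(t)$ are multiples of one matrix, then $K(\lambda)=k(\lambda)K(0)$ with $|k|$ bounded above and below. Dividing \eqref{eff} by $k(\lambda)$, we see that $\gamma=0$ is again allowed.

Extend $f$ by zero for $t>T$, and denote Laplace transforms by hats. Then
\[
u=(1+\lambda)\hat u_\e,\quad p=\hat p_\e,\quad w=(1+\lambda)\hat W,\quad K=(1+\lambda)\hat A,\quad P=\hat p_0
\]
solve \eqref{res}--\eqref{eff} with force $\hat f$ and $g=0$. In particular, the solution $p_0\in L^2(0,\infty;H^1/\R)$ of \eqref{darcy} is furnished by the Paley--Wiener theorem, since $P$ is holomorphic in $\lambda$ and $\|\nabla P\|\lesssim\|\hat f\|$. The three fields in $E_\e[H]$ have the transforms
\[
\beta(u-w^\e\hat H),\qquad\alpha(u-w^\e\hat H),\qquad\beta\big(\e\nabla u-(\nabla w)^\e\hat H\big),
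\]
and each is bounded by $\mathsf E[\hat H]$. Proposition \ref{prop:res} and Plancherel's theorem on $\re\lambda=\gamma$ give \eqref{main:p}, \eqref{main:u}, (a) and (b).

The errors are linear in $f$. By the $J$-method of real interpolation, \eqref{r:b} therefore extends to the norm of $(L^2,H^1)_{1/2,1}=B^{1/2}_{2,1}(\Omega)$. This space contains $H^s(\Omega)$ for $s>\frac12$, and Plancherel's theorem in $H^s$ gives (c).\qed

\medskip\noindent
\textbf{Proof of Corollary \ref{cor:steady}.} Take $\lambda=0$ in Proposition \ref{prop:res} and in the last paragraph. The matrix $K(0)$ is real, so Proposition \ref{prop:layer} applies.\qed

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

\subsection{Lower bound for the pressure}

By Plancherel's theorem and Fatou's lemma, it suffices to fix $\lambda$ with $\re\lambda=\gamma$ and $F\ne0$, and to bound $\e^{-1}\inf_c\|p-P-c\|_{\Omega_\e}$ from below.

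Estimate \eqref{osc} holds on the fluid part $U$ of each cell contained in $\Sigma_{\kappa\e}$. With \eqref{energy}, this gives $\sum_U\inf_c\|q-c\|_U^2=O(\e^3)$. Recall that $p-P=\e\pi^\e\cdot G+q$ and that $\pi$ has zero mean. Moreover $\|G-F\|+\e\|(\nabla G)^\sharp\|\to0$. Freezing $G$ in each cell, we obtain
\[
\liminf_{\e\to0}\e^{-2}\inf_c\|p-P-c\|^2_{\Omega_\e}\ge\int_\Omega\int_{Y_f}|\pi(y)\cdot F(x)|^2\,dy\,dx .
\]
It remains to exclude $\pi\cdot\bc\equiv0$ for some $\bc\in\mathbb C^d\setminus\{0\}$. In that case $w\bc=\vartheta\bc$, where $\alpha\vartheta-\beta\Delta\vartheta=1$ in $\omega$ and $\vartheta=0$ outside $\omega$. Incompressibility gives $\bc\cdot\nabla\vartheta=0$. By Fourier series, $\vartheta$ is then constant along some real direction. So $\vartheta$ vanishes on the cylinder through $Y_s$ in that direction. This cylinder contains an open subset of $\omega$, contradicting the equation. This proves (i).\qed

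\begin{remark}\label{rem:sob}
In Corollary \ref{cor:steady}, neither error is $o(\e^s)\|f\|_{H^s}$ uniformly in $f$, for any $0\le s\le1$. Take $f_\e=\vartheta^\e\chi e_1$. Here $\vartheta$ is smooth, periodic, of mean one and zero in $\omega$, and $\chi\in C_c^\infty(B)$ has integral one, for a ball $B\Subset\Omega$. Then $u=0$, $p=0$ and $\|f_\e\|_{H^s}\lesssim\e^{-s}$.

The Darcy pressures converge weakly in $H^1$, and locally smoothly in $\Omega\setminus\overline B$, to the pressure $P$ of the force $\chi e_1$. Testing \eqref{eff} with linear functions gives $\int_\Omega\nabla P=e_1$, so $P$ is not constant in $\Omega\setminus\overline B$. Hence both errors, with $r=0$, stay away from zero.
\end{remark}

\subsection{A domain without the layer estimate}

Let $d=2$. For complex $K$, Rellich's identity conserves the boundary integral of the square of the normal derivative, but not that of its squared modulus. We use this to find a boundary profile that increases the latter, and then repeat the profile on infinitely many scales.

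\begin{lemma}[an anisotropic cell]\label{lem:cell}
Let $Y_s$ be the centred ellipse with horizontal semi-axis $(1-\sigma)/2$ and vertical semi-axis $1/4$. For small $\sigma>0$, we have $K(\lambda)=\operatorname{diag}(k_1,k_2)$ with $k_2/k_1$ not constant on $(0,\infty)$.
\end{lemma}

\begin{proof}
The matrix $K$ is diagonal by reflection symmetry. Taking suprema over real periodic solenoidal fields $\varphi$ that vanish on the obstacles,
\[
k_j(0)=\sup\frac{(\int_Y\varphi_j)^2}{\|\nabla\varphi\|_Y^2},\qquad k_j(\infty)=\sup\frac{(\int_Y\varphi_j)^2}{\|\varphi\|_Y^2}\le1 .
\]
Shear flows in the free horizontal and vertical strips give $k_1(0)\ge c$ and $k_2(\infty)\ge\sigma$. The integral $\int_Y\varphi_2$ is the flux through the gap of length $\sigma$ on $\{y_2=0\}$. The trace and Poincar\'e inequalities on a disc of radius $2\sigma$ about the gap bound it by $C\sigma\|\nabla\varphi\|_Y$. So $k_2/k_1$ is at most $C\sigma^2$ at $0$ and at least $\sigma$ at $\infty$.
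\end{proof}

Fix this cell, and use axes rotated by $\pi/4$. Then $K(\lambda)$ is a nonzero multiple of
\[
K_\tau=\begin{pmatrix}1&\tau\\ \tau&1\end{pmatrix},\qquad\tau=\tau(\lambda)=\frac{k_1-k_2}{k_1+k_2}.
\]
The function $\tau$ is holomorphic and nonconstant, and it maps $(0,\infty)$ into $(-1,1)$.

For $0<\eta<\frac14$, define the $1$-periodic profile
\[
\Upsilon_\eta(y_1)=\big(1-\eta^{-1}\dist(y_1,[\tfrac14,\tfrac34]+\Z)\big)_+ ,
\]
and let $\Pi_\eta=\{y_2>\Upsilon_\eta(y_1)\}\subset(\R/\Z)\times\R$. As $\eta\downarrow0$, these sets increase to $\Pi_0=\{y_2>0\}\setminus([\frac14,\frac34]\times[0,1])$. For $|\re\tau|<1$ and $0\le\eta<\frac14$, there is a unique $V_\eta$ with
\begin{equation}\label{Veta}
\dv(K_\tau\nabla V_\eta)=0\ \text{ in }\Pi_\eta,\qquad V_\eta|_{\partial\Pi_\eta}=0,\qquad\nabla V_\eta-e_2\in L^2(\Pi_\eta).
\end{equation}
This follows from the Lax--Milgram theorem applied to $V_\eta-(y_2-1)_+$. Let $\Theta_\eta\in[0,\infty]$ be the integral of $|\partial_2V_\eta|^2$ over the horizontal edges of $\partial\Pi_\eta$.

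\begin{lemma}[an amplifying profile]\label{lem:amp}
For every $\gamma\ge0$ there are $\lambda$ and $\eta>0$ such that $\re\lambda>\gamma$, $|\re\tau(\lambda)|<1$ and $\Theta_\eta>1$.
\end{lemma}

\begin{proof}
Let $\lambda_0=\gamma+1$ and $V=V_0$.

\textbf{Step 1.} Fix a corner of $\Pi_0$, and use linear coordinates in which $K_{\tau(\lambda_0)}=I$. The corner becomes a sector of angle $\vartheta<2\pi$. Suppose $|K_\tau-I|\le\varsigma$ in these coordinates, and let $\mathfrak e(\rho)$ be the Dirichlet integral of $V$ within distance $\rho$ of the vertex. Testing with $\bar V$ and using Wirtinger's inequality on the arc gives
\[
(1-\varsigma)\,\mathfrak e(\rho)\le\Big(\frac{\vartheta}{2\pi}+2\varsigma\Big)\rho\,\mathfrak e'(\rho).
\]
For $\lambda$ near $\lambda_0$ this implies $\mathfrak e(\rho)=o(\rho)$. Hence $\int|\nabla V|^2\to0$ on a sequence of arcs shrinking to the corner.

The field $(K_\tau\nabla V\cdot\nabla V)e_2-2\,\partial_2V\,K_\tau\nabla V$ is solenoidal. Its normal component vanishes on the vertical edges, and its second component equals $-(\partial_2V)^2$ on the horizontal ones. Its flux through $\{y_2=t\}$ tends to $-1$ along a sequence $t\to\infty$. So the integral of $(\partial_2V)^2$ over the horizontal edges, truncated at the above arcs, tends to $1$. Since $|z|^2=\re z^2+2(\operatorname{Im}z)^2$,
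\begin{equation}\label{rellich}
\Theta_0\ge1+2\int_{\text{horizontal edges}}(\operatorname{Im}\partial_2V)^2 .
\end{equation}

\textbf{Step 2.} For real $\tau$ we have $V>0$. In coordinates where $K_\tau=I$, the corner $(\frac14,1)$ has angle $\vartheta(\tau)=2\pi-\arccos\tau$. Opening the sector conformally and applying Hopf's lemma, we see that $\partial_2V(\frac14+t,1)$ is comparable to $t^{\pi/\vartheta(\tau)-1}$ as $t\downarrow0$.

The exponent determines $\tau$. So at some point $y^*$ of the top edge, $\lambda\mapsto\partial_2V(y^*)$ is not constant on $(0,\infty)$. This function is holomorphic near $(0,\infty)$. By the open mapping theorem it takes nonreal values arbitrarily near $\lambda_0$. For such $\lambda$, \eqref{rellich} gives $\Theta_0>1$.

By C\'ea's lemma, $\nabla(V_\eta-V_0)\to0$ in $L^2$ as $\eta\downarrow0$. Boundary regularity gives locally uniform convergence of $\partial_2V_\eta$ on the open horizontal edges of $\Pi_0$. Fatou's lemma yields $\Theta_\eta>1$ for small $\eta$.
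\end{proof}

\begin{lemma}[a rough domain]\label{lem:rough}
For $\lambda$ as in Lemma \ref{lem:amp}, there is a bounded Lipschitz domain $\Omega$ such that the solution of \eqref{eff} with $f=(-x_2,x_1)$ and $g=0$ satisfies
\[
\sup_{\rho>0}\mathfrak m(\rho)=\infty,\qquad\text{where}\quad\mathfrak m(\rho)=\rho^{-1/2}\|F\|_{\{\rho<\delta\le2\rho\}} .
\]
\end{lemma}

\begin{proof}
We construct polygons $\Omega^n=\{0<x_1<1,\ \Upsilon^n(x_1)<x_2<1\}$, where $\Upsilon^0=0$ and $\Upsilon^n$ has slopes in $\{0,\pm1/\eta\}$. Let $U_n\in H_0^1(\Omega^n)$ solve $\dv(K_\tau\nabla U_n)=1$, and extend it by zero. Let $\mathcal J_n$ be the integral of $|\partial_2U_n|^2$ over the horizontal edges of the graph. We have $\mathcal J_0>0$, since otherwise unique continuation would give $U_0=x_2^2/2$. Fix $0<c<\mathcal J_0$ and $1<\Theta<\Theta_\eta$.

\textbf{Step 1.} Suppose $\mathcal J_n>c\Theta^n$. Choose a finite union $I$ of compact segments inside the open horizontal edges, whose endpoints have rational abscissae, with $\int_I|\partial_2U_n|^2>c\Theta^n$. Let $1/h$ be a large multiple of the denominators. Raise the graph along $I$ by $h\Upsilon_\eta(x_1/h)$, and let $U^h$ and $\mathcal J^h$ correspond to the new polygon. We claim that
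\begin{equation}\label{rough}
\|\nabla(U^h-U_n)\|_{L^2}\le C_n\sqrt h,\qquad\liminf_{h\to0}\mathcal J^h\ge\Theta_\eta\int_I|\partial_2U_n|^2 .
\end{equation}
The function $U_n$ is Lipschitz near $I$ and vanishes on $I$. Cutting it off in a $2h$-neighbourhood of $I$ and using C\'ea's lemma gives the first bound.

For the second we use periodic unfolding \cite{CDG} on each segment, say $I\subset\{x_2=0\}$. Put
\[
B_h(t,y)=h^{-1}U^h\big(h\lfloor t/h\rfloor+hy_1,\ hy_2\big),\qquad t\in I,\ y_2>0 .
\]
By the first bound, a subsequence converges weakly in $L^2(I';H^1(Q))$ to some $B$, for all $I'$ compact in the interior of $I$ and all bounded rectangles $Q$ in the upper half-plane. For a.e.\ $t$, the function $B(t,\cdot)$ solves the homogeneous equation above the profile and vanishes below it. It is $1$-periodic in $y_1$, because $B_h(t,y+e_1)=B_h(t+h,y)$. The first bound also shows that $\nabla_yB-\partial_2U_n(t,0)e_2$ is square integrable over one period. Uniqueness in \eqref{Veta} gives $B=\partial_2U_n(t,0)V_\eta(y)$.

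Let $S$ be a compact subset of the open horizontal edges of one period. By boundary regularity, $\partial_2B_h\rightharpoonup\partial_2B$ in $L^2(I'\times S)$. The integral $\int_{I'\times S}|\partial_2B_h|^2$ is at most the contribution of this segment to $\mathcal J^h$. Weak lower semicontinuity proves \eqref{rough}. So for any small enough $h=h_{n+1}$, the new polygon $\Omega^{n+1}$ has $\mathcal J_{n+1}>c\Theta^{n+1}$.

\textbf{Step 2.} Let $\delta_n$ be the distance to the complement of $\Omega^n$. Once $\Omega^n$ is built, choose $r_n\in(0,1)$ so small that
\[
r_n^{-1}\int_{\{r_n<\delta_n\le2r_n\}}|\nabla U_n|^2>c\Theta^n .
\]
Choose each $h_k$ so that $h_k\le2^{-k-1}r_n$ and $\|\nabla(U_k-U_{k-1})\|_{L^2}\le2^{-k}\sqrt{r_n}$ for all $n<k$. Then $\Upsilon^n$ converges uniformly to a $(1/\eta)$-Lipschitz function bounded by $\frac12$. This function defines a simply connected Lipschitz domain $\Omega$.

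The $U_n$ converge in $H^1$ to some $U\in H_0^1(\Omega)$ with $\dv(K_\tau\nabla U)=1$. Since $0\le\delta_n-\delta\le r_n/2$,
\[
r_n^{-1/2}\|\nabla U\|_{\{r_n/2<\delta\le2r_n\}}\ge(c\Theta^n)^{1/2}-1\longrightarrow\infty .
\]
Finally, the scalar curl of $K^{-1}\nabla^\perp U$ is the nonzero constant $\dv(K\nabla U)/\det K$. So a nonzero multiple $F$ of $K^{-1}\nabla^\perp U$ differs from $f$ by a gradient. This $F$ solves \eqref{eff} with $g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}(ii)}

Take $Y_s$, $\lambda$ and $\Omega$ from the three lemmas. Let $\kappa_0=3M$, with $M\ge100$ to be chosen. Suppose that the $\limsup$ is finite. As $\re\lambda>\gamma$, the Laplace transform shows that the solutions of \eqref{res}, \eqref{eff} with force $(-x_2,x_1)$ satisfy
\begin{equation}\label{contra}
\|u-w^\e H\|_{\Omega_\e}\le C\sqrt\e\qquad\text{for all small }\e .
\end{equation}

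Suppose that $\int_Yw\bc\cdot(\alpha-\beta\Delta)\varphi=0$ for all smooth solenoidal $\varphi$ supported in the interior of $Y$. Then $(\alpha-\beta\Delta)\Delta(w\bc)=0$ there, so $w\bc$ is real analytic. It vanishes on $Y_s$, so $w\bc=0$ and $\bc=0$. Hence finitely many of these integrals control $|\bc|$.

Let $\rho=M\e$, and let $Q$ be a cell that meets $\{\rho<\delta\le2\rho\}$. It contains no obstacle, so we may test \eqref{res} with the rescaled fields $\varphi$. These have zero mean. Take for $\bc$ the mean of $F$ over $Q$. As $w$ is bounded, Poincar\'e's inequality gives
\[
\|F\|_Q\le C_1\big(\|u-w^\e H\|_Q+\e\|\nabla F\|_{3Q}+\e\|\nabla f\|_Q\big).
\]
Square and sum over these cells, and use \eqref{contra} and \eqref{cacc}. For small $\rho$ we obtain
\[
\mathfrak m(\rho)\le C+\frac{C_2}{M}\big(\mathfrak m(\rho/2)+\mathfrak m(\rho)+\mathfrak m(2\rho)\big),
\]
where $C_1$ and $C_2$ do not depend on $M$. Choose $M\ge6C_2$. Then $\mathfrak M(\rho)=\sup_{\rho'\ge\rho}\mathfrak m(\rho')$ satisfies
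\[
\mathfrak M(\rho)\le C+\tfrac12\mathfrak M(\rho/2),\qquad\mathfrak M(\rho)\le\rho^{-1/2}\|F\| .
\]
Iteration gives $\mathfrak M\le2C$, contradicting Lemma \ref{lem:rough}.\qed

\section{Appendix: proof of Proposition \ref{prop:layer}}

For $K\in\mathcal M$, let $\Gamma$ be the fundamental solution of $\dv K\nabla$, so that
$\nabla\Gamma(x)=c_KK^{-1}x\,(K^{-1}x\cdot x)^{-d/2}$. Let $\mathcal S$ be the single layer potential on $\partial\Omega$ or on a Lipschitz graph. We use the following known facts.
\begin{itemize}
\item[(F1)] On either side of the surface, the nontangential maximal function of $\nabla\mathcal S\varphi$ has $L^2$ norm at most $C\|\varphi\|_{L^2}$. The interior and exterior conormal derivatives on $\partial\Omega$ are $(\mp\frac12+\mathcal K_K)\varphi$. Here $\mathcal K_K$ is the principal value operator with kernel $n(x)\cdot K\nabla\Gamma(x-y)$. Such operators are bounded on $L^2$ in terms of a $C^k(S^{d-1})$ norm of their odd homogeneous kernel \cite{CMM}, \cite[Section 3]{HMT}. In particular, $\mathcal K_K$ is norm continuous in $K$.
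\item[(F2)] For real $K$, the operator $\mathcal T_K=-\frac12+\mathcal K_K$ is Fredholm of index zero on $L^2(\partial\Omega)$. This is Verchota's theorem \cite{Verchota} after a linear change of variables. Distinct boundary components interact through compact operators.
\item[(F3)] If $\partial\Omega$ is $C^1$, principal value operators with kernel $n(x)\cdot(x-y)\,k(x-y)$ are compact on $L^2(\partial\Omega)$, for $k$ smooth, even and homogeneous of degree $-d$ \cite{FJR}, \cite[Section 4]{HMT}. This applies to $\mathcal K_K$ for every $K\in\mathcal M$.
\end{itemize}

\textbf{Step 1.} The operator $\mathcal T_K$ maps into the space $L_0^2(\partial\Omega)$ of functions with zero mean. It is injective on this space. Indeed, if $\mathcal T_K\varphi=0$ and $\int\varphi=0$, then $z=\mathcal S\varphi$ equals a constant $c$ in $\Omega$. It decays like $|x|^{1-d}$ and has exterior conormal derivative $\varphi$. Therefore
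\[
\int_{\R^d\setminus\Omega}K\nabla z\cdot\nabla\bar z=-\bar c\int_{\partial\Omega}\varphi=0,
\]
and $\varphi=0$. By (F2) or (F3), $\mathcal T_{K_0}$ is invertible on $L_0^2(\partial\Omega)$. By (F1), $\mathcal T_K^{-1}$ exists and is uniformly bounded for $K$ near $K_0$.

\textbf{Step 2.} Extend $f$ to a compactly supported $\tilde f$, boundedly in both $L^2$ and $H^1$. Put
\[
F_1=\tilde f-\nabla\Gamma\star\dv(K\tilde f),\qquad F_2=\nabla\Gamma\star g .
\]
Let $\nu$ be either the surface measure of $\partial\Omega$ or $r^{-1}1_{O_r}dx$. In both cases $\nu(B_\rho)\lesssim\rho^{d-1}$ for all balls, uniformly in $r$. We claim that
\begin{equation}\label{vol}
\|F_1\|_{L^2(\nu)}\lesssim\|f\|^{1/2}\|f\|_{H^1}^{1/2},\qquad\|F_2\|_{L^2(\nu)}\lesssim\sqrt s\,\|g\| .
\end{equation}
Plancherel's theorem gives $\|F_1\|_{H^k}\lesssim\|f\|_{H^k}$ for $k=0,1$, and $\|F_2\|_{H^1(\Omega)}\lesssim\|g\|$. The trace inequality on translates of the boundary graphs gives $\|H\|_{L^2(\nu)}^2\lesssim\|H\|\,\|H\|_{H^1(\Omega)}$. This proves the first claim, and the second when $s$ is bounded below.

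Let $s$ be small. The second claim is proved without using $\int g=0$. By density and a partition of unity, we may assume that $g$ is bounded and supported in $\{0\le x_d-\Upsilon(x')\le Cs\}$ for a Lipschitz function $\Upsilon$. Then
\[
F_2=\int_0^{Cs}\nabla\mathcal S_tg_t\,dt,\qquad\int_0^{Cs}\|g_t\|_{L^2}^2\,dt\lesssim\|g\|^2,
\]
where $\mathcal S_t$ is the single layer potential on the graph of $\Upsilon+t$. For all but countably many $t$ this graph is $\nu$-null, and $\nu$ is a Carleson measure on both of its sides. By (F1) and Carleson's embedding, $\|\nabla\mathcal S_tg_t\|_{L^2(\nu)}\lesssim\|g_t\|_{L^2}$. The inequalities of Minkowski and Cauchy--Schwarz complete the proof of \eqref{vol}.

\textbf{Step 3.} We have $\dv K(F_1+F_2)=g$ and $\int g=0$, so $n\cdot K(F_1+F_2)\in L_0^2(\partial\Omega)$. By uniqueness in \eqref{eff},
\[
F=F_1+F_2-\nabla\mathcal S\varphi,\qquad\varphi=\mathcal T_K^{-1}\big(n\cdot K(F_1+F_2)\big).
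\]
Step 1 and \eqref{vol} for the surface measure bound $\|\varphi\|_{L^2}$. By (F1), $r^{-1/2}\|\nabla\mathcal S\varphi\|_{O_r}\lesssim\|\varphi\|_{L^2}$. Together with \eqref{vol} for $\nu=r^{-1}1_{O_r}dx$, this proves \eqref{layer}.\qed

\end{document}
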